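\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Brascamp-Lieb inequalities of all orders]{Intertwinings, Brascamp-Lieb inequalities of all orders and higher eigenvalues}
\author{Claude}
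\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnefont and Joulin used weighted gradients to prove second-order Brascamp-Lieb inequalities and to bound the eigenvalue $\lambda_{d+1}$ of a diffusion operator on $\R^d$. We prove such inequalities at every order, with sharp bounds along the whole spectrum. For a potential with $\nabla^2V\geq\rho I$, $\rho\geq 0$, we obtain $\lambda_{\binom{d+k}{d}}\geq\lambda_1+k\rho$ for all $k$, and we show that the operator dominates $\rho$ times the degree operator of the orthogonal polynomials. An anisotropic version is also given. In contrast, the corresponding bound between two consecutive orders fails in every dimension $d\geq2$. For perturbed product measures we get dimension-free estimates with the optimal growth in $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the eigenvalues $0=\lambda_0\leq\lambda_1\leq\cdots$ of $-L$, where
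$$
Lf=\Delta f-(\nabla V)^T\,\nabla f
$$
is the diffusion operator attached to a probability measure $\mu$ on $\R^d$ with density proportional to $e^{-V}$. When $\nabla^2V\geq\rho I$ with $\rho>0$, the Brascamp-Lieb inequality \cite{BL} gives $\lambda_1\geq\rho$. Cordero-Erausquin \cite{C} reinforced that inequality for functions orthogonal to the affine ones, and his result implies $\lambda_{d+1}\geq\lambda_1+\rho$. Bonnefont and Joulin \cite{BJ} then removed the convexity assumption by means of the intertwinings of \cite{ABJ}. For a suitable diffeomorphism $H$ with Jacobian matrix $J_H$, and $A=(J_H^T)^{-1}$, their main spectral estimate is
\begin{equation}\label{eq:BJ}
\lambda_{d+1}\geq\kappa_0+\lambda_1^A\vert_{\nabla_A}.
\end{equation}
Here $\kappa_0>0$ is a lower bound on the matrix $M=\nabla^2V-(LA^{-1})A$, and $\lambda_1^A\vert_{\nabla_A}$ is a spectral gap on the weighted gradients $A\nabla f$. \smallskip

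Less is known beyond $\lambda_{d+1}$. In dimension one the intertwining can be iterated and gives variational formulae for all eigenvalues \cite{BJ2}. In higher dimension, E.~Milman \cite{M} deduced from Caffarelli's contraction theorem that the eigenvalues dominate the Gaussian ones when $\nabla^2V\geq\rho I$. This means that
$$
\lambda_{n_k}\geq(k+1)\rho,\qquad\mbox{where}\qquad n_k:=\binom{d+k}{d}.
$$
That bound does not see the spectral gap, and it does not extend to general weighted manifolds \cite{A,DM}. One can also repeat the second-order argument on each partial derivative, but this reaches the value $\lambda_1+k\rho$ only at the index $1+d+\cdots+d^k$. For recent second-order inequalities under symmetry assumptions, see \cite{CLR}. \smallskip

Our main result, Theorem \ref{theo:main}, is a Brascamp-Lieb inequality of arbitrary order in the weighted setting of \eqref{eq:BJ}. It gives
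\begin{equation}\label{eq:intro1}
\lambda_{n_k}\geq\kappa_0+\kappa_1+\cdots+\kappa_{k-1}+\gamma_k ,
\end{equation}
where the $\kappa_j$ are pointwise lower bounds on explicit matrices and $\gamma_k$ is a spectral gap on weighted derivatives of order $k$. For $k=1$ we recover \eqref{eq:BJ}, and the underlying inequality of \cite{BJ} with a smaller remainder. When $\nabla^2V\geq\rho I$ with $\rho\geq0$, the choice $H=id$ gives
\begin{equation}\label{eq:intro2}
\lambda_{n_k}\geq\lambda_1+k\rho,\qquad k\geq0 .
\end{equation}
This contains the two estimates of Cordero-Erausquin and Milman displayed above, and improves both as soon as $k\geq2$ and $\lambda_1>\rho>0$. More is true. If $\Pi_j$ is the orthogonal projection of $L^2(\mu)$ onto the polynomials of degree at most $j$, then
\begin{equation}\label{eq:intro3}
\rho\sum_{j=0}^{k-1}\Vert f-\Pi_jf\Vert^2+\lambda_1\,\Vert f-\Pi_kf\Vert^2\leq\int_{\R^d}|\nabla f|^2\,d\mu .
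\end{equation}
As $k\to\infty$ this becomes an inequality which, for the standard Gaussian measure, is an identity for every $f$. Theorem \ref{theo:aniso} extends that limiting inequality to matrix lower bounds on $\nabla^2V$. In view of \eqref{eq:intro2} one would hope that $\lambda_{n_{k+1}}\geq\lambda_{n_k}+\rho$. Proposition \ref{prop:counter} shows that this is false for every $d\geq2$, even with an arbitrarily small multiple of $\rho$. \smallskip

The method is H\"ormander's $L^2$ approach \cite{Ho}, applied to symmetric tensor fields. The closest earlier work is the recent proof of the KLS conjecture by Balasubramanian and Kasiviswanathan \cite{BK}, who bound the spectral gap by iterating a curvature estimate on curl-free symmetric tensor fields. For $H=id$ and regular uniformly convex potentials, our key Lemma \ref{lem:key} is a form of their estimate. We prove it with weights and without convexity, by a penalization argument. An inequality for triangular operators then leads to \eqref{eq:intro3}. \smallskip

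The paper is organized as follows. Section \ref{sect:prelim} sets up the intertwining on tensor fields. Section \ref{sect:BL} contains the main results and a discussion of their optimality. In Section \ref{sect:ex} we compute our criteria for diagonal weights, exhibit equality cases in \eqref{eq:intro1} which are not uniformly convex, and treat perturbed product measures.

\section{Preliminaries}\label{sect:prelim}

\subsection{Basic material}
Throughout, $d\geq2$ and $V$ is smooth unless otherwise stated. The operator $L$ is essentially self-adjoint on $\cC_0^\infty(\R^d)$ in $L^2(\mu)$. Its domain is denoted $\cD(L)$, and its form domain is $H^1(\mu)$. The numbers $\lambda_n$ are the min-max values of $-L$, so the spectrum need not be discrete. We use two consequences of the min-max principle. First, if $\int|\nabla f|^2d\mu\geq\lambda\int f^2d\mu$ for all $f\in H^1(\mu)$ orthogonal to some space of dimension at most $n$, then $\lambda_n\geq\lambda$. Second, changing $V$ by at most $\delta$ in uniform norm changes each $\lambda_n$ by a factor at most $e^{2\delta}$.

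\subsection{Intertwinings on tensor fields}
Let $H$ be a smooth diffeomorphism of $\R^d$ onto its image, and set $A=(J_H^T)^{-1}$ and $S=J_HJ_H^T$. We keep the standing assumption of \cite{BJ} that the matrices $(A^{-1})^T\partial_aA^{-1}$, $a=1,\ldots,d$, are symmetric, that is,
\begin{equation}\label{eq:sym}
\nabla^2H_i\,\nabla H_l=\nabla^2H_l\,\nabla H_i,\qquad 1\leq i,l\leq d .
\end{equation}
Consider the first-order operators
$$
D_if=(A\nabla f)_i,\qquad X_if=(\nabla H_i)^T\,\nabla f=\sum_lS_{i,l}\,D_lf .
$$
The $D_i$ are the partial derivatives in the coordinates $H_1,\ldots,H_d$, so they commute. Assumption \eqref{eq:sym} says exactly that the $X_i$ commute with each other too.

A $j$-tensor field is a map $T:\R^d\to(\R^d)^{\otimes j}$. We set
$$
\langle T,T'\rangle=T\cdot S^{\otimes j}T',\qquad |T|_S^2=\langle T,T\rangle,\qquad (T,T')=\int\langle T,T'\rangle\,d\mu,\qquad\Vert T\Vert^2=(T,T),
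$$
and $L^2$ refers to the last norm. Permutations of the slots are pointwise isometries, hence symmetrizations are pointwise orthogonal projections. We write a $(j+1)$-tensor as a family $\alpha=(\alpha_1,\ldots,\alpha_d)$ of $j$-tensors indexed by its first slot. The operators $D_i$ and $X_i$ act componentwise, and $DT:=(D_1T,\ldots,D_dT)$. For a function, $|Df|_S=|\nabla f|$.

Since $\int X_iu\,d\mu=-\int u\,LH_i\,d\mu$, the formal adjoint of $X_i$ on $j$-tensor fields is $-Y_i$, where
$$
Y_i=X_i+C_i,\qquad C_i=LH_i+\sum_{m=1}^j(S^{-1}X_iS)^{(m)} .
$$
The superscript $(m)$ means that the matrix acts on the $m^{th}$ slot. As $\langle DT,\alpha\rangle=\sum_i\langle X_iT,\alpha_i\rangle$, the formal adjoint of $D$ is $D^*\alpha=-\sum_iY_i\alpha_i$. It is symmetric when every $\alpha_i$ is, and on functions $D^*D=-L$. The intertwining relation takes the form
$$
X_l\,Y_i=Y_i\,X_l+(X_lC_i),
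$$
and its zero-order term defines a quadratic form on $(j+1)$-tensors,
$$
N_j(\alpha):=-\sum_{i,l}\langle(X_lC_i)\,\alpha_i,\alpha_l\rangle .
$$
Let $\tau$ exchange the first two slots of a tensor. For smooth compactly supported $\alpha$, we have
$$
\Vert D^*\alpha\Vert^2=-\sum_{i,l}(X_lY_i\alpha_i,\alpha_l)=\sum_{i,l}(X_l\alpha_i,X_i\alpha_l)+\int N_j(\alpha)\,d\mu ,
$$
which is the Bochner-type identity
\begin{equation}\label{eq:bochner}
\Vert D^*\alpha\Vert^2=(D\alpha,\tau D\alpha)+\int N_j(\alpha)\,d\mu .
\end{equation}

We write $N_j\geq\kappa$ if $N_j(\alpha)\geq\kappa|\alpha|_S^2$ at every point, for all $\alpha$ such that $\alpha_1,\ldots,\alpha_d$ are symmetric. At the order $j=0$ we find the matrix of \cite{BJ}:
$$
N_0(Df)=(\nabla f)^TM\,\nabla f,\qquad M=-J_{LH}^T\,(J_H^T)^{-1}=\nabla^2V-(LA^{-1})A .
$$
It is symmetric, because the $Y_i$ commute and so $X_lLH_i=X_iLH_l$. If $H=id$, then $N_j(\alpha)=\sum_{i,l}\partial^2_{i,l}V\,\langle\alpha_i,\alpha_l\rangle$ for every $j$. \smallskip

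Let $\cW_j$ be the Hilbert space of symmetric $j$-tensor fields $T\in L^2$ with $DT\in L^2$ in the sense of distributions. Let
$$
\cV_j=\{T\in\cW_j:\ DT\mbox{ is symmetric}\},
$$
and let $\cH_j$ be the closure of $\cV_j$ in $L^2$. The form $\Vert DT\Vert^2$ on $\cV_j$ is closed, and defines a non-negative self-adjoint operator $\Delta_j$ on $\cH_j$. Its kernel consists of the constant symmetric tensors belonging to $L^2$, and $\Delta_0=-L$. Its spectral gap is
$$
\gamma_j:=\inf\left\{\Vert DT\Vert^2:\ T\in\cV_j,\ T\perp\ker\Delta_j,\ \Vert T\Vert=1\right\}.
$$

Finally, $\cP_n$ denotes the space of polynomials of degree at most $n$ in $H_1,\ldots,H_d$, so that $\dim\cP_k=n_k$. To work at the order $k$ we assume
\begin{equation}\label{eq:int}
|H|+|J_H|\in L^{2k}(\mu).
\end{equation}
For $p\in\cP_k$ and $j\leq k$ we have $|D^jp|_S\leq C|J_H|^j(1+|H|)^{k-j}$, and $D^{k+1}p=0$. Hence $D^j\cP_k\subset\cV_j$ and $\ker\Delta_j=D^j\cP_j$. We let $\Pi_j$ be the orthogonal projection of $L^2(\mu)$ onto $\cP_j$.

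\section{Brascamp-Lieb inequalities and spectral estimates}\label{sect:BL}

\subsection{The key lemma}
For $j\geq1$, the operator $D^*D$ does not preserve the constraint that $DT$ be symmetric. So $\Delta_j$ is only a compression of $D^*D$, and \eqref{eq:bochner} does not apply to it directly. We will replace the constraint by a penalization. The following algebraic fact shows that the penalization has a favourable sign.

\begin{lemma}\label{lem:alg}
Let $j\geq1$ and let $Z$ be a $(j+2)$-tensor which is symmetric in its first two slots and in its last $j$ slots. Let $\sigma$ be the symmetrization of the last $j+1$ slots, and $Z'=Z-\sigma Z$. Then for every $s\geq0$,
$$
\langle Z+sZ',\tau(Z+sZ')\rangle\geq|Z|_S^2 .
$$
\end{lemma}

\begin{proof}
Since $\tau Z=Z$, the left-hand side equals $|Z|_S^2+2s|Z'|_S^2+s^2\langle Z',\tau Z'\rangle$. It suffices to show that $\langle Z',\tau Z'\rangle\geq0$. Let $Z_{pq}$ be the tensor obtained from $Z=Z_{12}$ by moving its first two slots to the positions $p$ and $q$. By permutation invariance, $\langle Z_{pq},Z_{p'q'}\rangle$ takes a value $a_0$, $a_1$ or $a_2$ according as the two pairs have two, one or no common elements. We have
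$$
(j+1)\,Z'=\sum_{q\geq3}(Z_{12}-Z_{1q}),\qquad(j+1)\,\tau Z'=\sum_{r\geq3}(Z_{12}-Z_{2r}).
$$
If $q=r$, then $\langle Z_{12}-Z_{1q},Z_{12}-Z_{2r}\rangle$ equals
$$
a_0-a_1=\tfrac12\,|Z_{12}-Z_{13}|_S^2 .
$$
If $q\neq r$, which requires $j\geq2$, it equals
$$
a_0-2a_1+a_2=\tfrac14\,|Z_{12}-Z_{23}+Z_{34}-Z_{14}|_S^2 .
$$
All the terms are thus non-negative.
\end{proof}

The next lemma is the weighted version of the curvature estimate of \cite{BK}.

\begin{lemma}\label{lem:key}
Assume that $N_j\geq\kappa_j$, where $\kappa_j\in\R$ if $j=0$ and $\kappa_j\geq0$ if $j\geq1$. Then for every $G\in\cD(\Delta_j)$ we have $DG\in\cV_{j+1}$ and
\begin{equation}\label{eq:key}
\Vert\Delta_jG\Vert^2\geq\Vert D^2G\Vert^2+\kappa_j\,\Vert DG\Vert^2 .
\end{equation}
In particular $\gamma_j\geq\kappa_j$. For $j=0$, the last term may be replaced by $\int(\nabla G)^TM\,\nabla G\,d\mu$.
\end{lemma}

\begin{proof}
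Let $j=0$. For $G\in\cC_0^\infty(\R^d)$, identity \eqref{eq:bochner} reads
$$
\Vert LG\Vert^2=\Vert D^2G\Vert^2+\int(\nabla G)^TM\,\nabla G\,d\mu .
$$
Since $M$ is bounded from below, $G\mapsto DG\in\cV_1$ is continuous for the graph norm of $L$. We conclude by density and Fatou's lemma.

Let now $j\geq1$ and $s\geq0$. Given a symmetric field $F\in L^2$, let $G_s\in\cW_j$ be the unique solution of
\begin{equation}\label{eq:pen}
(G_s,T)+(DG_s,DT)+s\big((1-\sigma)DG_s,(1-\sigma)DT\big)=(F,T),\qquad T\in\cW_j .
\end{equation}
We first prove a bound which is uniform in $s$:
\begin{equation}\label{eq:unif}
\Vert F-G_s\Vert^2\geq\Vert D^2G_s\Vert^2+\kappa_j\,\Vert DG_s\Vert^2 .
\end{equation}
The map $F\mapsto G_s$ is linear and continuous from $L^2$ to $\cW_j$, so we may assume that $F$ is smooth. Then $G_s$ is smooth, because \eqref{eq:pen} is a strongly elliptic system with smooth coefficients. Set
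$$
\alpha=DG_s+s\,(1-\sigma)DG_s .
$$
Then $\alpha\in L^2$, each $\alpha_i$ is symmetric, and $D^*\alpha=F-G_s$. Lemma \ref{lem:alg} applies to $Z=D^2G_s$, and $D\alpha=Z+sZ'$. Thus, pointwise,
$$
\langle D\alpha,\tau D\alpha\rangle\geq|Z|_S^2,\qquad|D\alpha|_S\leq(1+s)|Z|_S,\qquad N_j(\alpha)\geq\kappa_j|\alpha|_S^2\geq\kappa_j|DG_s|_S^2 .
$$
Take $\chi\in\cC_0^\infty(\R^d)$ with $0\leq\chi\leq1$ and $|\nabla\chi|\leq\delta$. Applying \eqref{eq:bochner} to $\chi\alpha$ gives
$$
\big(\Vert D^*\alpha\Vert+\delta\Vert\alpha\Vert\big)^2\geq\Vert\chi Z\Vert^2-2(1+s)\,\delta\,\Vert\alpha\Vert\,\Vert\chi Z\Vert-\delta^2\Vert\alpha\Vert^2+\kappa_j\Vert\chi DG_s\Vert^2 .
$$
Let $\chi\uparrow1$ and $\delta\to0$, with $s$ fixed. The inequality shows that $\Vert\chi Z\Vert$ stays bounded, and in the limit we obtain \eqref{eq:unif}.

Now take $F=G+\Delta_jG$ and let $s\to\infty$. Choosing $T=G_s$ in \eqref{eq:pen} shows that $G_s$ is bounded in $\cW_j$ and that $(1-\sigma)DG_s\to0$ in $L^2$. Any weak limit point $G_\infty$ therefore lies in $\cV_j$ and satisfies $(G_\infty,T)+(DG_\infty,DT)=(F,T)$ for all $T\in\cV_j$. Hence $G_\infty=G$. Moreover,
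$$
\Vert G_s\Vert^2+\Vert DG_s\Vert^2\leq(F,G_s)\longrightarrow(F,G)=\Vert G\Vert^2+\Vert DG\Vert^2,
$$
so the convergence is strong in $\cW_j$. By weak lower semicontinuity, \eqref{eq:unif} gives $D^2G\in L^2$ and \eqref{eq:key}. The tensor $D^2G$ is symmetric in its first two slots and in its last $j+1$ slots, so it is symmetric and $DG\in\cV_{j+1}$.

In all cases \eqref{eq:key} gives $\Vert\Delta_jG\Vert^2\geq\kappa_j(\Delta_jG,G)$, whence $\gamma_j\geq\kappa_j$ by the spectral theorem.
\end{proof}

To pass from one order to the next, we need to move a weight across a triangular operator. This is a standard Schur multiplier argument.

\begin{lemma}\label{lem:tri}
Let $\cK=\bigoplus_n\cK_n$ and $\cK'=\bigoplus_n\cK'_n$ be orthogonal sums of Hilbert spaces over the same finite set of integers. Let $B:\cK\to\cK'$ be bounded, with $B\cK_n\subset\bigoplus_{m\geq n}\cK'_m$ for all $n$. Let $w$ act on $\cK_n$ and on $\cK'_n$ as multiplication by $w_n$, where $(w_n)$ is non-negative and non-decreasing. Then $\Vert Bw\Vert\leq\Vert wB\Vert$.
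\end{lemma}

\begin{proof}
By continuity we may assume that all $w_n$ are positive. We complexify the spaces. For $m\geq n$ we have $\int_\R(w_m/w_n)^{it}\frac{dt}{\pi(1+t^2)}=w_n/w_m$. Comparing blocks, we get
$$
Bw=\int_\R w^{it}\,(wB)\,w^{-it}\,\frac{dt}{\pi(1+t^2)},
$$
and the operators $w^{it}$ are unitary.
\end{proof}

\subsection{Brascamp-Lieb inequalities of all orders}
We can now state the main result.

\begin{theo}\label{theo:main}
Let $k\geq1$ and let $H$ satisfy \eqref{eq:sym} and \eqref{eq:int}. Assume that $M\geq\kappa_0I$ with $\kappa_0\in\R$, and that $N_j\geq\kappa_j\geq0$ for $1\leq j\leq k-1$. Set $\theta=\kappa_1+\cdots+\kappa_{k-1}+\gamma_k$. Then
\begin{equation}\label{eq:spec}
\lambda_{n_k}\geq\kappa_0+\kappa_1+\cdots+\kappa_{k-1}+\gamma_k .
\end{equation}
If $\kappa_0+\theta>0$, then $\lambda_1>0$ and every $f\in H^1(\mu)$ satisfies
\begin{equation}\label{eq:BLk}
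\Var_\mu(f)\leq\int_{\R^d}(\nabla f)^T\,(M+\theta I)^{-1}\,\nabla f\,d\mu+\Var_\mu(\Pi_kf).
\end{equation}
If $\kappa_0\geq0$, then every $f\in H^1(\mu)$ satisfies
\begin{equation}\label{eq:sum}
\sum_{j=0}^{k-1}\kappa_j\,\Vert f-\Pi_jf\Vert^2+\gamma_k\,\Vert f-\Pi_kf\Vert^2\leq\int_{\R^d}|\nabla f|^2\,d\mu .
\end{equation}
\end{theo}

\begin{proof}
We begin with an observation. Suppose that $\Vert\Delta_jG\Vert^2\geq c\Vert DG\Vert^2$, with $c>0$, on a subspace of finite codimension of $\cD(\Delta_j)$. The non-zero elements of the spectral subspace of $\Delta_j$ for the interval $(0,c)$ violate this inequality, so that spectral subspace is finite-dimensional. Hence $\Delta_j$ has a bounded inverse on $(\ker\Delta_j)^\perp$.

Set $c_j=\kappa_j$ for $j<k$, and $c_k=\gamma_k$. For $0\leq j\leq k$, define an orthogonal decomposition $\cH_j=\bigoplus_{n=j}^{k+1}\cK_{j,n}$ by
$$
\cK_{j,j}\oplus\cdots\oplus\cK_{j,n}=D^j\cP_n,\qquad j\leq n\leq k,
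$$
and let $\pi_{j,n}$ be the corresponding projections. We prove by downward induction on $j$ that
\begin{equation}\label{eq:ind}
\Vert DT\Vert^2\geq\sum_{n=j+1}^{k+1}(c_j+\cdots+c_{n-1})\,\Vert\pi_{j,n}T\Vert^2,\qquad T\in\cV_j .
\end{equation}
The induction runs down to $j=1$, and down to $j=0$ if $\kappa_0\geq0$.

For $j=k$ this is the definition of $\gamma_k$. Assume it at the order $j+1$, and set $w_n=(c_j+\cdots+c_{n-1})^{1/2}$ for $j+1\leq n\leq k+1$. Let $w$ be the associated multiplication operator, both on $\cH_{j+1}$ and on $\cK=\bigoplus_{n>j}\cK_{j,n}=(\ker\Delta_j)^\perp$. We may assume that $w_{k+1}>0$, since otherwise there is nothing to prove. Lemma \ref{lem:key} and the induction hypothesis applied to $DG$ give
$$
\Vert\Delta_jG\Vert\geq\Vert w\,DG\Vert,\qquad G\in\cD(\Delta_j).
$$
The right-hand side equals $w_{k+1}\Vert DG\Vert$ when $DG\perp D^{j+1}\cP_k$. By the observation, the operator $B=D\Delta_j^{-1}:\cK\to\cH_{j+1}$ is well defined and bounded, and $\Vert wB\Vert\leq1$. Moreover,
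$$
(BF,DT)=(F,T),\qquad F\in\cK,\quad T\in\cV_j .
$$
Thus $F\perp D^j\cP_{n-1}$ implies $BF\perp D^{j+1}\cP_{n-1}$, which is the triangularity required in Lemma \ref{lem:tri}. Hence $\Vert Bw\Vert\leq1$, and for $T\in\cV_j\cap\cK$,
$$
\Vert wT\Vert^2=(w^2T,T)=(Bw\,wT,DT)\leq\Vert wT\Vert\,\Vert DT\Vert .
$$
Adding a constant tensor to $T$ changes neither side of \eqref{eq:ind}, so the induction is complete. At the order $j=0$, exchanging the two summations gives \eqref{eq:sum}.

Assume now that $\kappa_0+\theta>0$. If $g\in\cD(L)$ and $Dg\perp D\cP_k$, then Lemma \ref{lem:key} and \eqref{eq:ind} at the order $j=1$ give
\begin{equation}\label{eq:dual}
\Vert Lg\Vert^2\geq\int(\nabla g)^T\,(M+\theta I)\,\nabla g\,d\mu .
\end{equation}
By the observation, $\lambda_1>0$. Given $f\in H^1(\mu)$, we can therefore solve $-Lg=u$ with $u=f-\Pi_kf$. For $p\in\cP_k$ we have $(Dg,Dp)=(u,p)=0$. By the Cauchy-Schwarz inequality and \eqref{eq:dual},
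$$
\Vert u\Vert^2=(f,u)=\int(\nabla f)^T\,\nabla g\,d\mu\leq\left(\int(\nabla f)^T(M+\theta I)^{-1}\nabla f\,d\mu\right)^{1/2}\Vert u\Vert .
$$
Since $\Vert u\Vert^2=\Var_\mu(f)-\Var_\mu(\Pi_kf)$, this is \eqref{eq:BLk}. Taking $f\perp\cP_k$ gives \eqref{eq:spec}, which is trivial when $\kappa_0+\theta\leq0$.
\end{proof}

Let us compare the case $k=1$ with \cite{BJ}. The proof then uses $\gamma_1$ only on the fields $Dg$ with $g\in\cD(L)$. These are limits in $\cW_1$ of such fields with $g\in\cC_0^\infty(\R^d)$, so $\gamma_1$ may be replaced by $\lambda_1^A\vert_{\nabla_A}$. The proof that $\lambda_1>0$ only needs $|J_H|\in L^2(\mu)$, which is assumed in \cite{BJ}, and \eqref{eq:int} then follows from the Poincar\'e inequality. Hence \eqref{eq:spec} contains \cite[Theorem 3.3]{BJ}.

For the weights $A=(J_H^T)^{-1}$, inequality \eqref{eq:BLk} also improves \cite[Theorem 3.2]{BJ}. The solvability of the Poisson equation is no longer an assumption, and the remainder is never larger. Indeed, for a centered $f=Lg$, the remainder there is $\int(\nabla p)^TM\nabla p\,d\mu$, where $Dp$ is the projection of $Dg$ onto $D\cP_1$. When it is finite, it equals $\Vert Lp\Vert^2$, by \eqref{eq:bochner} with a cutoff. For $q\in\cP_1$ we have $(Lp,q)=-(Dg,Dq)=(f,q)$, so that $\Vert\Pi_1f\Vert\leq\Vert Lp\Vert$. \smallskip

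In the unweighted case the theorem takes the following form.

\begin{cor}\label{cor:convex}
Assume that $\nabla^2V\geq\rho I$ with $\rho\geq0$, and let $\Pi_j$ project onto the usual polynomials of degree at most $j$. Then for all $k\geq1$ and $f\in H^1(\mu)$, the estimates \eqref{eq:intro2} and \eqref{eq:intro3} hold, and
$$
\Vert f-\Pi_kf\Vert^2\leq\int_{\R^d}(\nabla f)^T\,\Big(\nabla^2V+\big(\lambda_1+(k-1)\rho\big)I\Big)^{-1}\,\nabla f\,d\mu .
$$
\end{cor}

\begin{proof}
A log-concave probability measure has moments of all orders and a positive spectral gap \cite{Bo}. With $H=id$ we have $N_j\geq\rho$ for all $j$. The Poincar\'e inequality applied to each component gives $\gamma_k\geq\lambda_1$.
\end{proof}

In particular $\Vert f-\Pi_kf\Vert^2\leq\frac{1}{(k+1)\rho}\int|\nabla f|^2d\mu$ when $\rho>0$. So every uniformly log-concave measure has the dimension-free Gaussian rate of polynomial approximation, which is the rate assumed by Bizeul and Klartag \cite{BiK} in their minimax results.

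\subsection{An anisotropic version}
Letting $k\to\infty$ in \eqref{eq:intro3} gives $\rho\sum_{j\geq0}\Vert f-\Pi_jf\Vert^2\leq\int|\nabla f|^2d\mu$. Here $\rho I$ can be replaced by any positive-definite matrix, which we may take diagonal after a rotation. The proof is of a different nature. It relies on the heat flow transport map of Kim and Milman \cite{KM}; see \cite{KP} for related spectral monotonicity results. The new point is to follow the spaces of polynomials along the flow.

\begin{theo}\label{theo:aniso}
Assume that $\nabla^2V\geq Q=\diag q_i$, with all $q_i>0$. Let $\cP_s^Q$ be the span of the monomials $x_1^{m_1}\cdots x_d^{m_d}$ with $\sum_iq_im_i\leq s$. Then for every $f\in H^1(\mu)$,
$$
\int_0^\infty\dist_{L^2(\mu)}\big(f,\cP_s^Q\big)^2\,ds\leq\int_{\R^d}|\nabla f|^2\,d\mu .
$$
Equality holds for all $f$ when $\mu$ is the centered Gaussian measure $\nu$ with covariance $Q^{-1}$.
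\end{theo}

\begin{proof}
The Gaussian identity follows from the expansion in Hermite polynomials, which are eigenfunctions of $-L_\infty=-\Delta+(Qx)^T\nabla$ with eigenvalues $\sum_iq_im_i$.

In general, write $d\mu=e^{-W}d\nu$ with $W$ convex. It suffices to prove the inequality for $f\in\cC_0^\infty(\R^d)$, with the integral in $s$ restricted to an interval $[0,R]$. That integral is then a finite sum. We may also assume that all derivatives of $W$ of positive order are bounded. Indeed, the mollified suprema of the tangent affine functions of $W$ at the points of large balls have this property. They are convex, have a common affine minorant and converge pointwise to $W$, so both sides pass to the limit by dominated convergence.

Define $e^{-W_t}=e^{tL_\infty}e^{-W}$, $d\mu_t=e^{-W_t}d\nu$ and $L_t=L_\infty-(\nabla W_t)^T\nabla$. By Mehler's formula and Pr\'ekopa's theorem, $W_t$ is convex and $|\nabla W_t|+|\nabla^2W_t|\leq Ce^{-t\min q_i}$. Since $\partial_t\mu_t=-\mathrm{div}(\mu_t\nabla W_t)$, the flow defined by $\partial_t\Phi_t=\nabla W_t\circ\Phi_t$ and $\Phi_0=id$ sends $\mu$ to $\mu_t$. Its Jacobian matrix solves $\partial_tJ_t=(\nabla^2W_t\circ\Phi_t)J_t$. Hence $J_t^TJ_t$ is non-decreasing, and $\Phi_t-id$, $J_t$ and $J_t^{-1}$ are bounded and continuous in $t\in[0,\infty]$ for the uniform norm. The limit $\Phi_\infty$ sends $\mu$ to $\nu$.

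We now work in the fixed space $L^2(\mu)$. Let $\Pi_{t,s}$ be the projection onto $\{p\circ\Phi_t:p\in\cP_s^Q\}$, and consider on $H^1(\mu)$ the quadratic forms
$$
\cE_t(f)=\int(\nabla f)^T(J_t^TJ_t)^{-1}\nabla f\,d\mu,\qquad\cN_t(f)=\int_0^R\Vert f-\Pi_{t,s}f\Vert^2\,ds .
$$
The first one is the Dirichlet form of $\mu_t$ pulled back by $\Phi_t$, and it is non-increasing in $t$. Set
$$
m(t)=\min\{\cE_t(f)-\cN_t(f):\ f\in H^1(\mu),\ \Vert f\Vert=1\}.
$$
The minimum is attained because $V$ is uniformly convex, so that $H^1(\mu)$ embeds compactly in $L^2(\mu)$. By the continuity properties above, $m$ is continuous on $[0,\infty]$, and $m(\infty)=0$. It remains to show that $m$ is non-increasing.

Fix $t$, $s$ and $f\in H^1(\mu)$, and write $u=\Pi_{t,s}f=p\circ\Phi_t$. For fixed $p$ we have $\partial_t(p\circ\Phi_t)=(L_\infty p-L_tp)\circ\Phi_t$, and $L_\infty p\in\cP_s^Q$. Since $f-u$ is orthogonal to the range of $\Pi_{t,s}$, we get
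$$
\partial_t\Vert f-\Pi_{t,s}f\Vert^2=2\big(f-u,(L_tp)\circ\Phi_t\big)=-2\,\cE_t(f-u,u).
$$
Now let $f$ be a minimizer at time $t$. The form $b=\cE_t-\cN_t-m(t)\Vert\cdot\Vert^2$ is non-negative and vanishes at $f$, so $b(f,u)=0$. The projections $\Pi_{t,s}$, $s\geq0$, commute, so $f-u$ and $u$ are orthogonal for $\cN_t$ as well as in $L^2(\mu)$. Therefore
$$
-\cE_t(f-u,u)=-b(f-u,u)=b(u,u)\geq0 .
$$
Thus $\partial_t\cN_t(f)\geq0$, and $m(t+h)\leq\cE_{t+h}(f)-\cN_{t+h}(f)\leq m(t)+o(h)$ as $h\downarrow0$. A continuous function with non-positive upper right derivative is non-increasing.
\end{proof}

Taking $f$ orthogonal to $\cP_s^Q$ for all $s<\lambda_n(\nu)$, which amounts to at most $n$ conditions, we recover Milman's comparison $\lambda_n(\mu)\geq\lambda_n(\nu)$ in its anisotropic form.

\subsection{Optimality}
For $V=\rho|x|^2/2$ we have $\lambda_{n_k-1}=k\rho$ and $\lambda_{n_k}=(k+1)\rho$. So \eqref{eq:intro2} is an equality for every $k$, and the index $n_k$ cannot be lowered. The stronger inequality $\lambda_{n_{k+1}}\geq\lambda_{n_k}+\rho$ holds for $k=0$, where it is Cordero-Erausquin's estimate, but it fails in general.

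\begin{prop}\label{prop:counter}
For every $d\geq2$, there are infinitely many $k$ such that
$$
\inf\left\{\lambda_{n_{k+1}}-\lambda_{n_k}:\ V\mbox{ smooth},\ \nabla^2V\geq I\right\}=0 .
$$
For $d=2$ one can take $k=10$.
\end{prop}

\begin{proof}
The idea is to make the potential $r=|x|$ uniformly convex while almost preserving the high multiplicities in its spectrum. Multiplication by $e^{-V/2}$ conjugates $-L$ to $-\Delta+|\nabla V|^2/4-\Delta V/2$ on $L^2(dx)$. For $V=r$ this is, in the sense of forms, the hydrogen operator
$$
\cS_0=-\Delta+\frac14-\frac zr,\qquad z=\frac{d-1}{2}.
$$
We recall its classical description, see for instance \cite{N}. Its spectrum below $1/4$ consists of the eigenvalues $E_n=1/4-z^2/(2n+d-1)^2$, $n\geq0$. The eigenspace of $E_n$ contains exactly one copy of the spherical harmonics of each degree $\ell=0,\ldots,n$. A normalized eigenfunction $\psi_\ell$ of degree $\ell$ is $O(r^\ell)$ at the origin and decays exponentially. Differentiating $E_n$ in $z$ shows that $\int\psi_\ell^2\,r^{-1}dx$ does not depend on $\ell$. The total multiplicity of $E_0,\ldots,E_n$ is
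$$
m_n=\binom{d+n}{d}+\binom{d+n-1}{d}.
$$

We claim that for infinitely many pairs $(n,k)$,
\begin{equation}\label{eq:indices}
m_{n-1}+1\leq n_k<n_{k+1}\leq m_n-2 .
\end{equation}
With $t(i)=(d!\,i)^{1/d}$, we have
$$
t(n_k)=k+\frac{d+1}{2}+o(1),\qquad t\big(m_n+O(1)\big)=2^{1/d}\Big(n+\frac d2\Big)+o(1).
$$
The claim follows because $2^{1/d}>1$ and the sequence $2^{1/d}n$ is dense modulo one. For $d=2$, $n=8$ and $k=10$, it reads $65\leq66<78\leq79$. Fix such a pair and $\delta>0$.

Let $v$ be a Lipschitz function on $[0,\infty)$ with $v'\geq1$, to be chosen below, and set $V_\ve=r+\ve\int_0^rv$. For small $\ve>0$, the function $V_\ve-\ve r^2/2$ is convex, increasing and Lipschitz in $r$, hence convex and Lipschitz on $\R^d$. The associated Schr\"odinger operator is
$$
\cS_\ve=\cS_0+\ve P+\frac{\ve^2v^2}{4},\qquad P=\frac12\left(v-v'-\frac{d-1}{r}\,v\right).
$$
We have $\cS_\ve\geq\cS_0-C\ve(1+1/r)$, which is again a hydrogen operator. In the other direction, the eigenfunctions of $\cS_0$ are admissible test functions. So each min-max value of $\cS_\ve$ converges to that of $\cS_0$, and the same holds in each angular sector. For small $\ve$, the eigenvalues of indices $m_{n-1},\ldots,m_n-1$ are thus numbers $E_{n,\ell}(\ve)$, $0\leq\ell\leq n$, where $\ell=0$ occurs only once. Each of them stays at a positive distance from the rest of the spectrum in its sector. For $\ell\geq1$ we have $\Vert(\cS_\ve-E_n)\psi_\ell\Vert_{L^2(dx)}=O(\ve)$. By the Kato-Temple inequality \cite{K}, the Rayleigh quotient approximates such an isolated eigenvalue up to a constant times the squared residual, so
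$$
E_{n,\ell}(\ve)=E_n+\ve\int P\,\psi_\ell^2\,dx+O(\ve^2),\qquad1\leq\ell\leq n .
$$

We now choose $v$ so that these integrals are almost independent of $\ell$. The function
$$
u(r)=-\int_0^\infty(1+s)^{d-2}e^{-rs}\,ds=-r^{1-d}e^r\int_r^\infty s^{d-2}e^{-s}\,ds
$$
satisfies $u'\geq r^{-2}$ and $u-u'-(d-1)u/r=-1/r$. For $0<\eta<1<R$, let $v=R^2u$ on $[\eta,R]$, extended continuously with slope one outside this interval. Then $v'\geq1$, and the error $e=P+R^2/(2r)$ vanishes on $[\eta,R]$. With constants depending only on $d$,
$$
|e|\leq Cr^2\quad\mbox{for }r>R,\qquad|e|\leq CR^2\eta^{1-d}/r\quad\mbox{for }r<\eta .
$$
For $\ell\geq1$, the contributions of these two regions to $\int|e|\psi_\ell^2dx$ are respectively $o(1)$ as $R\to\infty$ and $O(R^2\eta^2)$. Choosing $R$ large and then $\eta$ small, we make the integrals $\int P\psi_\ell^2dx$, $1\leq\ell\leq n$, differ by less than $\delta/2$.

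By \eqref{eq:indices}, it follows that $\lambda_{n_{k+1}}-\lambda_{n_k}<\delta\ve$ for the potential $V_\ve$ when $\ve$ is small. Mollifying $V_\ve-\ve r^2/2$ preserves its convexity and changes it arbitrarily little in uniform norm. So the same inequality holds for a smooth potential with Hessian at least $\ve I$. A dilation concludes the proof.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Diagonal weights}
Take $H_i(x)=h_i(x_i)$ with $h_i'>0$, so that \eqref{eq:sym} holds. For an index $\mathbf i=(i_1,\ldots,i_j)$, let $m_i(\mathbf i)$ be the number of occurrences of $i$ in $\mathbf i$. The matrix $C_i$ multiplies the component $\mathbf i$ of a tensor by $(2m_i(\mathbf i)+1)h_i''-h_i'\,\partial_iV$. Define $\xi^{\mathbf i}\in\R^d$ by $\xi_i^{\mathbf i}=h_i'h_{i_1}'\cdots h_{i_j}'\,(\alpha_i)_{\mathbf i}$. Then $|\alpha|_S^2=\sum_{\mathbf i}|\xi^{\mathbf i}|^2$ and
\begin{equation}\label{eq:diag}
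N_j(\alpha)=\sum_{\mathbf i}(\xi^{\mathbf i})^T\left(\nabla^2V+\diag\frac{h_i''\,\partial_iV-(2m_i(\mathbf i)+1)\,h_i'''}{h_i'}\right)\xi^{\mathbf i}.
\end{equation}
The assumptions of Theorem \ref{theo:main} thus involve only $d\times d$ matrices. By Lemma \ref{lem:key}, the same formula with $j=k$ gives a lower bound on $\gamma_k$. \smallskip

For instance, let $V(x)=\beta\sum_i\log\cosh x_i$, which is not uniformly convex, and take $h_i=\sinh$. Formula \eqref{eq:diag} gives $N_j\geq\beta-1-2j$. Assume that $\beta>k^2+k+2$. Then \eqref{eq:int} holds, and \eqref{eq:spec} yields
$$
\lambda_{n_k}\geq\sum_{j=0}^k(\beta-1-2j)=(k+1)(\beta-k-1).
$$
This is an equality. Indeed, in the variable $y=\sinh x_i$ the one-dimensional operator is $(1+y^2)\partial_y^2-(\beta-1)y\,\partial_y$. For each $n\leq k+1$, its opposite has a square-integrable polynomial eigenfunction of degree $n$, with eigenvalue $n(\beta-n)$. The $n_k$ products of total degree at most $k$ have eigenvalues at most $k(\beta-1)<(k+1)(\beta-k-1)$, and the degree $k+1$ provides one more eigenfunction.

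In this example $M=(\beta-1)I$, while the essential spectrum starts at $\beta^2/4$. So a positive lower bound on $M$ alone does not force the eigenvalues to grow, and the constants $\kappa_j$ in \eqref{eq:spec} cannot be replaced by $\kappa_0$.

\subsection{Perturbed product measures}
We finally consider the potentials studied in \cite[Section 4]{BJ},
$$
V(x)=\sum_{i=1}^dU_i(x_i)+\varphi(x).
$$
We use the same weights $h_i'=e^{\ve U_i}$ as there, but with $\ve$ of order $1/k$.

\begin{prop}\label{prop:product}
Assume that the $U_i$ are smooth, convex and superlinear, and that $\varphi$ is smooth with $\nabla^2\varphi\geq c_1I$ and $\max_i\Vert\partial_i\varphi\Vert_\infty\leq c_2$. Then for all $k\geq0$ and $0<\ve\leq1/(4k+2)$,
$$
\lambda_{n_k}\geq(k+1)\,\kappa,\qquad\mbox{where}\qquad\kappa=\min_i\,\inf_\R\left(\frac12\,U_i''+\frac\ve4\,(U_i')^2\right)+c_1-\ve c_2^2 .
$$
\end{prop}

\begin{proof}
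We may assume that $\kappa>0$. By convexity, $|h_i(t)-h_i(0)|\leq|t|\,(h_i'(0)+h_i'(t))$. Since $2k\ve<1/2$, the $U_i$ are superlinear and $\varphi$ is Lipschitz, condition \eqref{eq:int} holds. The matrix in \eqref{eq:diag} is
$$
\nabla^2\varphi+\diag\Big(\big(1-(2m_i(\mathbf i)+1)\ve\big)\big(U_i''+\ve(U_i')^2\big)+\ve\,U_i'\,\partial_i\varphi\Big).
$$
For $j\leq k$ we have $(2m_i(\mathbf i)+1)\ve\leq1/2$, and moreover $U_i'\,\partial_i\varphi\geq-(U_i')^2/4-c_2^2$. Hence $N_j\geq\kappa$ for all $j\leq k$. Lemma \ref{lem:key} gives $\gamma_k\geq\kappa$, which settles the case $k=0$. For $k\geq1$ we conclude by Theorem \ref{theo:main}.
\end{proof}

Consider the model of \cite{BJ}, given by
$$
U_i(t)=\frac{|t|^a}{a},\qquad\varphi(x)=c\sum_{i=1}^d|x_{i+1}-x_i|,
$$
where $a\in(1,2)$, $c>0$ and $x_{d+1}=x_1$. Replace every absolute value $|t|$ by $u=\sqrt{\delta^2+t^2}$, which approximates $V$ uniformly as $\delta\to0$. Then we can take $c_1=0$ and $c_2=2c$, and we have $U_i''\geq(a-1)u^{a-2}$ and $(U_i')^2\geq u^{2a-2}-\delta^{2a-2}$. Distinguishing the cases $u\leq\ve^{-1/a}$ and $u\geq\ve^{-1/a}$, and letting $\delta\to0$, we get
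$$
\lambda_{n_k}\geq(k+1)\left(\frac{a-1}{4}\,\ve^{2/a-1}-4c^2\ve\right).
$$
Fix $\eta\in(0,1]$ such that $c^2\eta^{2-2/a}\leq(a-1)/32$, and take $\ve=\eta/(4k+4)$. We obtain
$$
\lambda_{\binom{d+k}{d}}\geq\frac{a-1}{32}\;\eta^{2/a-1}\,(k+1)^{2-2/a}
$$
for every $k\geq0$, every dimension and every coupling constant $c$. The estimates stated in \cite{BJ} concern $k\leq1$ and small $c$.

The exponent $2-2/a$ is optimal in each fixed dimension. Indeed, let $R^a=k+2$ and divide $[0,R]^d$ into $(k+2)^d>n_k$ cubes of side $R^{1-a}$. The oscillation of $V$ on each cube is bounded independently of $k$. Taking one bump function in each cube gives $\lambda_{n_k}\leq C(a,c,d)\,(k+2)^{2-2/a}$.

\end{document}
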